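\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title{Separators as absorbers in hyperspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57N20; Secondary 54B20, 54F45, 54H05}
\keywords{absorber, continuum, Hilbert cube, hyperspace, manifold, separator, strong universality, weakly infinite-dimensional space}

\begin{abstract}
Krupski and Samulewicz proved that, for a class of Peano continua $X$ which includes all compact connected manifolds of dimension at least $3$, the closed separators of $X$ form an $F_\sigma$-absorber and the nowhere dense ones form a $D_2(F_\sigma)$-absorber, both in $2^X$ and in $C(X)$. We derive all four assertions at once, directly from the definition of an absorber, using a partition of unity and a family of concentric spherical caps. The same construction yields their coanalytic absorbers of weakly infinite-dimensional compacta and of $C$-compacta.
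\end{abstract}

\maketitle

\section{Introduction}

An absorber of a given class in a Hilbert cube is unique up to a homeomorphism of the cube (see~\cite{DMM} and~\cite{M}). Recognizing a family of compacta as an absorber therefore determines both its topological type and its position in the hyperspace.

\begin{examples}
Let $X$ be a nondegenerate Peano continuum. Two classical $F_\sigma$-absorbers in $2^X$ are
\begin{enumerate}
\item the compacta with nonempty interior~\cite{CM},
\item the compacta of dimension $\ge m\ge1$, provided that all nonempty open subsets of $X$ have dimension $\ge m$~\cite{C}.
\end{enumerate}
\end{examples}

The leading result of Krupski and Samulewicz~\cite[Theorems 5.3 and 5.8]{KS} concerns separators. Suppose that each nonempty open subset of $X$ contains an open copy of $\mathbb R^n$, $n\ge3$, and that $X$ cannot be separated by a set of dimension $\le 1$. Then the closed separators of $X$ form an $F_\sigma$-absorber in $2^X$, the nowhere dense closed separators form a $D_2(F_\sigma)$-absorber, and the same holds for continua in $C(X)$. The purpose of this note is to give a short and complete proof.

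The main step in~\cite{KS}, the construction of approximating embeddings, is adapted from Cauty~\cite[Section 5]{C} and is only outlined in~\cite[Section 3.2]{KS}. The later paper~\cite{Kr} relies on that outline. In it, copies of a model continuum are deformed through graphs and attached to a one-dimensional set at single points. The argument also uses the universality of standard absorbers of the two classes, and~\cite[Theorem 5.3]{BGM} for the $\sigma Z$-condition. A general criterion for strong universality has since been proved by Banakh~\cite{B}. It concerns families which contain $A\cup B$ exactly when they contain both $A$ and $B$, and two hemispheres show that neither separators nor non-separators have this property.

In Section~\ref{su} we construct the embeddings from scratch. We keep the pattern of~\cite{DMM,GM,C}: a compactum is replaced by a thin set carrying small copies of a model, and the model records the parameter. Two things make the construction short. One partition of unity governs both the thin set and the copies, which appear and disappear by dilation alone. And the parameter is read from the points of local dimension $\ge2$, so the thin set may cross the copies in any way. None of the auxiliary results listed above is needed.

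In Section~\ref{sep} a single model settles both theorems on separators. Section~\ref{WID}, which is not needed for them, obtains the coanalytic absorbers of~\cite[Theorem 6.6]{KS} by changing the model. The results of~\cite{KS} on $F_{\sigma\delta}$-absorbers and on hereditarily infinite-dimensional compacta are not considered here.

\section{Preliminaries}

Spaces are separable and metrizable, maps are continuous, and $I=[0,1]$. By $2^X$ and $C(X)$ we denote the spaces of nonempty compacta and of nonempty continua in $X$, with the Hausdorff metric $\dist$. We put $\mathcal D_m(X)=\{A\in2^X:\dim A\ge m\}$. For a nondegenerate Peano continuum $X$ without free arcs, $2^X$ and $C(X)$ are Hilbert cubes~\cite{CS}.

A Peano continuum is arcwise and locally arcwise connected. Hence the infimum of the diameters of arcs joining two points is a compatible metric $d$, which we always use. In this metric, \emph{distinct points at distance $<r$ are joined by an arc of diameter $<r$.}

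A set $A$ \emph{separates} $X$ if $X\setminus A$ is disconnected. From dimension theory we use the subspace theorem, the sum theorem for closed sets, and two classical facts~\cite[Chapter IV]{HW}:
\begin{enumerate}
\item[(D1)] a subset of $\mathbb R^n$ has dimension $n$ if and only if it has nonempty interior;
\item[(D2)] no set of dimension $\le n-2$ separates a connected $n$-manifold without boundary.
\end{enumerate}

A closed subset $B$ of a Hilbert cube $\mathcal Q$ is a \emph{$Z$-set} if the identity of $\mathcal Q$ is a uniform limit of maps $\mathcal Q\to\mathcal Q\setminus B$. Countable unions of $Z$-sets are \emph{$\sigma Z$-sets}. The self-maps of $\mathcal Q$ that miss a given $Z$-set form a dense open set, so by the Baire theorem a compact $\sigma Z$-set is a $Z$-set. A \emph{$Z$-embedding} is an embedding onto a $Z$-set.

Let $\mathcal M$ be the class of $F_\sigma$-sets, the class $D_2(F_\sigma)$ of differences of two $F_\sigma$-sets, or the class $\Pi^1_1$ of coanalytic sets. A set $\mathcal A\subset\mathcal Q$ is an \emph{$\mathcal M$-absorber} if
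\begin{enumerate}
\item $\mathcal A\in\mathcal M$;
\item $\mathcal A$ lies in a $\sigma Z$-set;
\item $\mathcal A$ is \emph{strongly $\mathcal M$-universal}: if $M\subset I^\omega$ is in $\mathcal M$, $K\subset I^\omega$ is compact, and $f:I^\omega\to\mathcal Q$ is an embedding with $f(K)$ a $Z$-set, then there are $Z$-embeddings $g$, arbitrarily close to $f$, with $g|K=f|K$ and $g^{-1}(\mathcal A)\setminus K=M\setminus K$.
\end{enumerate}

\section{Constructing $Z$-embeddings in hyperspaces}\label{su}

In this section $X$ is a nondegenerate Peano continuum without free arcs, and $\mathcal Q$ is either $2^X$ or $C(X)$.

\subsection{One-dimensional approximations}
The following lemma takes the place of the deformations through finite sets and graphs of~\cite{CN,GM}. Using unions instead of convex combinations is a familiar idea in the theory of topological semilattices (cf.~\cite{KSY}).

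\begin{lemma}\label{l:thin}
Let $Y$ be locally compact, let $f:Y\to\mathcal Q$ and $\delta:Y\to(0,\infty)$ be maps, and let $P$ be dense in $X$. There exist countably many maps $\lambda_i:Y\to I$ with $\max_i\lambda_i\equiv1$, whose supports $L_i$ form a locally finite family of nonempty compacta, distinct points $x_i\in P$, and a map $h:Y\to\mathcal Q$ such that
\begin{enumerate}
\item[(a)] $\dist(h(y),f(y))<\delta(y)$ and $\dim h(y)\le1$ for all $y\in Y$;
\item[(b)] $x_i\in h(y)$ for all $y$ in a neighborhood of $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable locally finite partition of unity on $Y$ whose supports $L_i$ are nonempty, compact, and so small that, for some numbers $r_i$,
$$4r_i\le\delta\le8r_i\ \text{ on }L_i\qquad\text{and}\qquad\diam f(L_i)<r_i.$$
Divide its members by their pointwise maximum to obtain the $\lambda_i$. Since $P$ remains dense when finitely many points are removed, we can successively choose pairwise disjoint finite sets $F_i\subset P$ with
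$$\dist(F_i,f(y))<r_i\quad\text{for all }y\in L_i.$$
Pick $x_i\in F_i$.

Fix $j$. There are finitely many pairs $(a,b)$ with
$$a\in F_j,\qquad b\in\bigcup\{F_i:L_i\cap L_j\ne\emptyset\},\qquad d(a,b)<3r_j.$$
For each of them let $\alpha_{ab}:I\to X$ parametrize an arc of diameter $<3r_j$ from $a$ to $b$, or be the constant path if $a=b$. Put $G_j(t)=\bigcup_{(a,b)}\alpha_{ab}([0,t])$. The map $G_j:I\to2^X$ has the following properties.
\begin{enumerate}
\item[(i)] $G_j(0)=F_j$, and $\dist(G_j(t),f(y))<4r_j\le\delta(y)$ for $y\in L_j$.
\item[(ii)] If $L_i\cap L_j\neq\emptyset$, then $F_i\subset G_j(1)$. Indeed, a common point of $L_i$ and $L_j$ gives $r_i\le2r_j$ and $\dist(F_i,F_j)<r_i+r_j\le3r_j$.
\item[(iii)] If $\mathcal Q=C(X)$, then $G_j(1)$ is connected. Indeed, $F_j$ is at Hausdorff distance $<r_j$ from a continuum, so any two of its points are linked by a chain in $F_j$ with steps $<2r_j$.
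\end{enumerate}
Let $J(y)=\{i:y\in L_i\}$ and define
$$h(y)=\bigcup_{i\in J(y)}G_i(\lambda_i(y)).$$
This is a finite union of arcs and points, so (a) follows from (i). If $\lambda_j(y)=1$, then by (ii) the set $h(y)$ consists of $G_j(1)$ and of arcs starting in $G_j(1)$. Hence $h(y)\in\mathcal Q$ by (iii).

Fix $y_0\in Y$. For all $y$ near $y_0$ we have $J(y)\subset J(y_0)$. Given such a $y$, take $j$ with $\lambda_j(y)=1$. Then $j\in J(y_0)$, so (ii) gives $F_i\subset G_j(1)\subset h(y)$ for every $i\in J(y_0)$. This proves (b). Since $G_i(0)=F_i$, it also shows that $h(y)=\bigcup_{i\in J(y_0)}G_i(\lambda_i(y))$ near $y_0$. Thus $h$ is continuous.
\end{proof}

Taking $Y=\mathcal Q$, $f=\operatorname{id}$ and a small constant $\delta$, we get the following.

\begin{corollary}\label{c:Z}
Every $\sigma$-compact subset of $\mathcal D_2(X)\cap\mathcal Q$ is a $\sigma Z$-set in $\mathcal Q$.
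\end{corollary}

\subsection{Attaching copies of a model}
For a compactum $A$, let $\core A$ be the set of points of $A$ all of whose neighborhoods in $A$ have dimension $\ge2$. Homeomorphisms preserve cores, compacta of dimension $\le1$ have empty cores, and the subspace and sum theorems give
\begin{equation}\label{e:core}
\core(A\cup B)=\core A\cup\core B.
\end{equation}

Let $E$ be a bounded convex subset of a normed space, with $0\in E$. A \emph{model} is a map $\varphi:I^\omega\to C(E)$ such that each $\varphi(q)$ contains $0$, and the sets $\core\varphi(q)$, $q\in I^\omega$, are pairwise distinct and have positive diameters. A family $\mathcal E$ of embeddings $E\to X$ is \emph{ample} if the points $e(0)$, $e\in\mathcal E$, are dense in $X$, and $x\mapsto e(tx)$ belongs to $\mathcal E$ whenever $e\in\mathcal E$ and $0<t\le1$.

\begin{proposition}\label{p:emb}
Let $\varphi$ be a model and let $\mathcal E$ be ample. Let $K\subset I^\omega$ be compact, let $f:I^\omega\to\mathcal Q$ be an embedding with $f(K)$ a $Z$-set, and let $\epsilon>0$. There is a $Z$-embedding $g:I^\omega\to\mathcal Q$, $\epsilon$-close to $f$, such that $g|K=f|K$ and, for each $q\notin K$,
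\begin{equation}\label{e:form}
g(q)=h(q)\cup\bigcup_{e\in\mathcal E_q}e(\varphi(q)),
\end{equation}
where $h(q)$ is a compactum of dimension $\le1$ and $\mathcal E_q\subset\mathcal E$ is a nonempty finite set of embeddings with pairwise disjoint images.
\end{proposition}

\begin{proof}
The map
$$\delta(q)=\tfrac16\min\bigl(\{\epsilon\}\cup\{\dist(f(q),f(z)):z\in K\}\bigr)$$
vanishes exactly on $K$. Apply Lemma~\ref{l:thin} to $f$ and $\delta$ on $Y=I^\omega\setminus K$, with $P=\{e(0):e\in\mathcal E\}$.

Call indices $i,j$ \emph{comparable} if $\frac12\le\delta(q)/\delta(q')\le2$ for some $q\in L_i$ and $q'\in L_j$. In that case $L_j$ meets the compact subset $\{\delta\ge\frac12\min\delta(L_i)\}$ of $Y$, so each $i$ is comparable with only finitely many $j$. By ampleness we can therefore choose $e_i\in\mathcal E$ with $e_i(0)=x_i$ such that the diameter of $U_i=e_i(E)$ is less than $\min\delta(L_i)$, and less than $\frac12d(x_i,x_j)$ for every $j\ne i$ comparable with $i$. Then $U_i\cap U_j=\emptyset$ for distinct comparable $i,j$.

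Put $g=f$ on $K$ and
\begin{equation}\label{e:g}
g(q)=h(q)\cup\bigcup_{\lambda_i(q)>0}e_i\bigl(\lambda_i(q)\varphi(q)\bigr)\quad\text{for }q\in Y.
\end{equation}
The indices occurring here are mutually comparable, so $g(q)$ has the form~\eqref{e:form}. Each added set is a continuum of diameter $<\delta(q)$ containing the point $x_i\in h(q)$. Hence $g(q)\in\mathcal Q$ and
\begin{equation}\label{e:close}
\dist(g(q),f(q))\le2\delta(q)<\epsilon\quad\text{for all }q\in I^\omega.
\end{equation}
In particular, $g$ is continuous at the points of $K$. Near a point $q_0\in Y$, the union in~\eqref{e:g} can be taken over the fixed finite set $\{i:q_0\in L_i\}$, because a term with $\lambda_i(q)=0$ equals $\{x_i\}$ and lies in $h(q)$ by (b). So $g$ is continuous.

Suppose $g(q)=g(q')$. By~\eqref{e:close},
$$6\,|\delta(q)-\delta(q')|\le\dist(f(q),f(q'))\le2\delta(q)+2\delta(q'),$$
so $\delta(q)\le2\delta(q')$ and $\delta(q')\le2\delta(q)$. If one of the two points lies in $K$, then both do, and $q=q'$. Otherwise all indices occurring in~\eqref{e:g} for $q$ or for $q'$ are mutually comparable, so their sets $U_i$ are pairwise disjoint. Take $i$ with $\lambda_i(q)=1$ and intersect $\core g(q)=\core g(q')$ with $U_i$. By~\eqref{e:core}, the left side gives the nonempty set $e_i(\core\varphi(q))$. Hence $t=\lambda_i(q')$ is positive and
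$$\core\varphi(q)=t\core\varphi(q').$$
Thus $\diam\core\varphi(q)\le\diam\core\varphi(q')$, and by symmetry equality holds. So $t=1$, the two cores coincide, and $q=q'$.

Finally, $g(Y)$ is a $\sigma$-compact subset of $\mathcal D_2(X)$. By Corollary~\ref{c:Z}, the compact set $g(I^\omega)=f(K)\cup g(Y)$ is a $\sigma Z$-set, hence a $Z$-set.
\end{proof}

\section{Closed separators}\label{sep}

As in~\cite{KS}, $\mathcal S(X)$ and $\mathcal N(X)$ stand for the families of those $A\in2^X$ which separate $X$ and which are nowhere dense in $X$, respectively. Their Borel classes are known~\cite[Propositions 5.1 and 5.5]{KS}; we include a proof.

\begin{proposition}\label{p:Borel}
For a Peano continuum $X$, both $\mathcal S(X)$ and $2^X\setminus\mathcal N(X)$ are $F_\sigma$-sets.
\end{proposition}

\begin{proof}
Given $x,y\in X$ and $k\ge1$, consider the compacta $A$ which satisfy $d(x,A)\ge1/k$ and $d(y,A)\ge1/k$ and meet every continuum containing $x$ and $y$. They form a closed subset of $2^X$. Since connected open subsets of $X$ are arcwise connected, $\mathcal S(X)$ is the union of these closed sets over all $k$ and all $x,y$ in a countable dense set. Next, $2^X\setminus\mathcal N(X)$ is the union of the closed sets $\{A:V\subset A\}$ over the nonempty members $V$ of a countable base.
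\end{proof}

In our model, a hole that closes up produces separation, and parallel walls that crowd together produce interior. Both devices occur in the planar cases of~\cite[Propositions 5.2 and 5.7]{KS}, and the first also in~\cite{Kr}. We place them on concentric spheres.

\begin{proposition}\label{p:model}
Let $E=\{x\in\mathbb R^n:|x|<4\}$, $n\ge3$, and let $M,N$ be $F_\sigma$-subsets of $I^\omega$. There is a model $\varphi:I^\omega\to C(E)$ such that
\begin{enumerate}
\item if $q\in M$, then $\varphi(q)$ contains a sphere centered at $0$ with points of $E\setminus\varphi(q)$ on both sides of it;
\item if $q\notin M$, then $E\setminus\varphi(q)$ is connected;
\item $\varphi(q)$ has nonempty interior if and only if $q\in N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose maps $a_k,b_k:I^\omega\to I$, $k\ge1$, with $M=\bigcup_ka_k^{-1}(0)$ and $N=\bigcup_kb_k^{-1}(0)$. Include among the $a_k$ all the positive functions $q\mapsto(1+q_j)/2$, so that the sequence $(a_k(q))_k$ determines $q$. For $t\in I$ let
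$$S(t)=\{x\in\mathbb R^n:|x|=1,\ x_1\ge t-1\}.$$
This is the unit sphere if $t=0$, and a proper cap centered at $v=(1,0,\dots,0)$ otherwise. Let $T(0)=I$, and let $T(t)$ be the finite set $\{\min(jt,1):j=0,1,\dots\}$ for $t>0$. Both $S(t)$ and $T(t)$ depend continuously on $t$. Put $R(q)=\bigcup_k\frac1kT(b_k(q))$ and
$$\varphi(q)=[0,3]v\ \cup\ \bigcup_{k\ge1}\tfrac1kS(a_k(q))\ \cup\bigcup_{r\in R(q)}(2+r)S(1).$$
In both unions over $k$, the $k$-th term lies within $1/k$ of $0$. Hence $R(q)$ and $\varphi(q)$ are compact and depend continuously on $q$. Every cap meets the segment $[0,3]v$, so $\varphi(q)$ is a continuum containing $0$. As $n-1\ge2$, the set $\core\varphi(q)$ meets the sphere $|x|=1/k$ exactly in $\frac1kS(a_k(q))$. So it determines $q$, and $\varphi$ is a model.

If $a_k(q)=0$, the sphere $|x|=1/k$ is as required in (1). If $q\notin M$, then $\varphi(q)$ meets each sphere $|x|=r$, $0<r<4$, in the empty set, in the point $rv$, or in a proper cap centered at $rv$. The rest of that sphere is connected and meets the segment $(-4,0)v\subset E\setminus\varphi(q)$. This proves (2). Finally, $R(q)$ contains an interval if $q\in N$ and is countable otherwise, which gives (3).
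\end{proof}

\begin{theorem}[Krupski and Samulewicz]\label{t:sep}
Let $X$ be a Peano continuum in which every nonempty open set contains an open copy of $\mathbb R^n$, $3\le n<\infty$, and which is not separated by any set of dimension $\le1$. Let $\mathcal Q$ be $2^X$ or $C(X)$. Then $\mathcal S(X)\cap\mathcal Q$ is an $F_\sigma$-absorber in $\mathcal Q$, and $\mathcal S(X)\cap\mathcal N(X)\cap\mathcal Q$ is a $D_2(F_\sigma)$-absorber in $\mathcal Q$.
\end{theorem}

\begin{proof}
The continuum $X$ has no free arcs, so Section~\ref{su} applies. The two families belong to the stated classes by Proposition~\ref{p:Borel}. By hypothesis $\mathcal S(X)\subset\mathcal D_2(X)$, so both lie in a $\sigma Z$-set by Corollary~\ref{c:Z}.

Let $M,N\subset I^\omega$ be $F_\sigma$-sets. Apply Proposition~\ref{p:emb} to the model of Proposition~\ref{p:model} and to the ample family of all embeddings $E\to X$ with open image. Both strong universality statements follow once we show that, for $q\notin K$,
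$$g(q)\in\mathcal S(X)\iff q\in M,\qquad\qquad g(q)\in\mathcal N(X)\iff q\notin N.$$
Write $g(q)$ as in~\eqref{e:form}. The set $h(q)$ is nowhere dense by (D1), so the second equivalence follows from Proposition~\ref{p:model}(3). For the first, note that the open sets $e(E)$, $e\in\mathcal E_q$, are pairwise disjoint, so
\begin{equation}\label{e:chart}
e(E)\setminus g(q)=e\bigl(E\setminus\varphi(q)\bigr)\setminus h(q).
\end{equation}

Let $q\in M$. Take $e\in\mathcal E_q$, and let $B$ be the open ball bounded by the sphere from Proposition~\ref{p:model}(1). Then $e(B)$ is open in $X$ and its boundary lies in $g(q)$. Since $h(q)$ is nowhere dense, the set~\eqref{e:chart} has points both inside and outside $e(B)$. Hence $g(q)$ separates $X$.

Let $q\notin M$, and let $\chi:X\setminus g(q)\to\{0,1\}$ be a map. Each set~\eqref{e:chart} is nonempty, and it is connected by Proposition~\ref{p:model}(2) and (D2). So $\chi$ is constant on it, and we extend $\chi$ by that constant over $e(E)\setminus h(q)$. These sets are open and pairwise disjoint, and together with the open set $X\setminus g(q)$ they cover $X\setminus h(q)$. We thus obtain a continuous extension of $\chi$ to $X\setminus h(q)$, which is connected by hypothesis. Hence $\chi$ is constant, and $g(q)$ does not separate $X$.
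\end{proof}

\begin{corollary}
Let $X$ be a compact connected $n$-manifold, possibly with boundary, $3\le n<\infty$, and let $\mathcal Q$ be $2^X$ or $C(X)$. The members of $\mathcal Q$ that separate $X$ form an $F_\sigma$-absorber in $\mathcal Q$, and the $(n-1)$-dimensional ones among them form a $D_2(F_\sigma)$-absorber.
\end{corollary}

\begin{proof}
If $\dim A\le n-2$, then $(X\setminus\partial X)\setminus A$ is connected by (D2) and dense in $X$ by (D1), so $A$ does not separate $X$. Thus Theorem~\ref{t:sep} applies, and separators have dimension $\ge n-1$. By (D1) and the sum theorem, a closed set is nowhere dense exactly when its dimension is $\le n-1$.
\end{proof}

\section{Weakly infinite-dimensional compacta}\label{WID}

Let $\mathcal{SCD}(X)$, $\mathcal C(X)$ and $\mathcal W(X)$ consist of those $A\in2^X$ which are, respectively, strongly countable-dimensional (countable unions of finite-dimensional compacta), $C$-spaces, and weakly infinite-dimensional. We have $\mathcal{SCD}(X)\subset\mathcal C(X)\subset\mathcal W(X)$, and no member of $\mathcal W(X)$ contains a Hilbert cube (see~\cite{E}).

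For compact $X$ and $m\ge1$, the set $\mathcal D_m(X)$ is $F_\sigma$, and its intersections with these three families are known to be coanalytic. For $\mathcal{SCD}$ and $\mathcal W$, embed $X$ in $I^\omega$ and use~\cite{KS0} and~\cite[Section 4]{P}. For $\mathcal C$ we recall the reason (cf.~\cite[Proposition 6.3]{KS}). A compactum $A\subset X$ is a $C$-space exactly when, for every sequence $\nu$ of positive integers, it is covered by some $\mathcal V_1\cup\dots\cup\mathcal V_k$, where $\mathcal V_i$ is a finite disjoint family of open subsets of $X$ of diameter $<1/\nu_i$. The existence of such a cover is an open condition on $(A,\nu)$.

The next model has the same dichotomy as the reduction in~\cite{KS0}. We obtain it from the standard device of vectors supported on the chains of a tree.

\begin{proposition}\label{p:tree}
Let $M\subset I^\omega$ be coanalytic and let $m\ge1$. There are a convex Hilbert cube $E\subset\ell^2$ containing $0$ and a model $\varphi:I^\omega\to C(E)$ such that $\varphi(q)$ always has dimension $>m$, is strongly countable-dimensional if $q\in M$, and contains a Hilbert cube if $q\notin M$.
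\end{proposition}

\begin{proof}
Let $\Sigma$ be the disjoint union of the tree $\mathbb N^{<\omega}$ of finite sequences and of chains $\Sigma_1,\Sigma_2,\dots$ with $m+1$ elements each. Elements of different summands are incomparable. Rescaling coordinates, we regard $E=I^\Sigma$ as a subset of $\ell^2$. The set $D$ of those $x\in E$ whose support $\{s:x_s\neq0\}$ is a chain is compact and star-shaped about $0$.

Write $I^\omega\setminus M=\pi(F)$, where $F\subset\mathbb N^\omega$ is closed and $\pi:F\to I^\omega$ is a map. For $s\in\mathbb N^{<\omega}$, let $F_s$ be the set of members of $F$ extending $s$. With $\rho$ a metric on $I^\omega$, put
$$u_s(q)=\max\{0,\,1-|s|\,\rho(q,\pi(F_s))\},$$
or $u_s\equiv0$ if $F_s=\emptyset$. For $s\in\Sigma_k$ put $u_s(q)=(1+q_k)/2$. Then
$$\varphi(q)=\{(u_s(q)x_s)_{s\in\Sigma}:x\in D\}$$
is a continuum containing $0$ and depends continuously on $q$. Its core meets the coordinate face $I^{\Sigma_k}$ in an $(m+1)$-cube of side $(1+q_k)/2$. So $\varphi$ is a model and $\dim\varphi(q)>m$.

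If $q=\pi(\sigma)$, then $u_s(q)=1$ for all initial segments $s$ of $\sigma$, so $\varphi(q)$ contains a Hilbert cube. Conversely, suppose that some point of $\varphi(q)$ has infinite support. Then some $\sigma\in\mathbb N^\omega$ has infinitely many initial segments $s$ with $F_s\neq\emptyset$ and $\rho(q,\pi(F_s))<1/|s|$. Hence $\sigma\in F$ and $q=\pi(\sigma)\notin M$. So, for $q\in M$, the set $\varphi(q)$ is covered by the countably many finite-dimensional coordinate faces of $E$.
\end{proof}

\begin{theorem}[Krupski and Samulewicz]
Let $X$ be a Peano continuum in which every nonempty open set contains a Hilbert cube, and let $\mathcal A$ be $\mathcal{SCD}(X)$, $\mathcal C(X)$ or $\mathcal W(X)$. Then $\mathcal A\cap\mathcal D_m(X)$ is a $\Pi^1_1$-absorber in $2^X$ for $m\ge1$, and $\mathcal A\cap\mathcal D_m(X)\cap C(X)$ is a $\Pi^1_1$-absorber in $C(X)$ for $m\ge2$.
\end{theorem}

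\begin{proof}
The families are coanalytic, and for $m\ge2$ they lie in $\sigma Z$-sets by Corollary~\ref{c:Z}. For $m=1$ and $\mathcal Q=2^X$, replace $\alpha_{ab}([0,t])$ by $\{\alpha_{ab}(t)\}$ in the proof of Lemma~\ref{l:thin}. Properties (i) and (ii) persist and the sets $h(y)$ become finite, so $\mathcal D_1(X)$ is a $\sigma Z$-set in $2^X$.

Given a coanalytic $M\subset I^\omega$, apply Proposition~\ref{p:emb} to the model of Proposition~\ref{p:tree} and to the ample family of all embeddings $E\to X$. Let $q\notin K$. By~\eqref{e:form}, $g(q)$ has dimension $>m$, is strongly countable-dimensional if $q\in M$, and contains a Hilbert cube if $q\notin M$. This proves strong $\Pi^1_1$-universality.
\end{proof}

\end{document}
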